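\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\spn}{\operatorname{span}}

\title{\Large\bf Morse--Smale Structure of Pullback Attractors for
Reaction-Diffusion Equations with Additive White Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the complete orbits of a scalar reaction-diffusion equation on
an interval, driven by a time-periodic force and by additive white noise.
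The noise has arbitrary intensity and may be confined to a small
subinterval. Under an explicit condition on its spatial profile, we prove
that there are only finitely many random periodic solutions, adapted or
not, and that all of them are hyperbolic. For almost every noise path,
every solution converges exponentially to one of them, and the pullback
attractor consists of these solutions and of transverse heteroclinic
orbits between them. We also give a sufficient and necessary criterion for
two of the solutions to be connected. No genericity of the nonlinearity or
of the force is assumed: hyperbolicity is produced by the noise. For
polynomial nonlinearities one Brownian motion is enough, and the resulting
attractors can contain saddles of arbitrarily high index.
\end{abstract}

{\bf Key words.} Pullback attractor; complete orbit; random periodic
solution; Morse--Smale system; zero number; Lyapunov exponent.

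{\bf MSC 2020.} Primary 37L55. Secondary 35B41, 37D15, 37H15, 60H15.

\section{Introduction}

The subject of this paper is the internal structure of the pullback
attractor of the equation
\be\label{intro}
du+(\lambda u-u_{xx})\,dt=f(x,u)\,dt+g(x,t)\,dt+\sum_{i=1}^d h_i(x)\,d\omega^i,
\qquad 0<x<\ell,
\ee
with Neumann boundary conditions. Here $\lambda\ge0$, $f$ is a dissipative
nonlinearity, $g$ is periodic in $t$ (or independent of $t$), and
$\omega^1,\dots,\omega^d$ are independent two-sided Brownian motions.

Wang \cite{wan1}, motivated in part by models of stochastic resonance,
developed a theory of pullback attractors for equations with both
deterministic and random forcing. He proved that the attractor is the union
of the complete orbits in its domain of attraction and gave conditions for
its periodicity. He applied these results to the analogue of \eqref{intro}
on $\R^n$. This reduces the structure of the attractor to the question of
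what the complete orbits are. We answer that question on a bounded
interval.

Without noise the answer is classical. In the autonomous case every bounded
solution converges to an equilibrium \cite{zel,mat1}. If the equilibria are
hyperbolic, their stable and unstable manifolds are transverse
\cite{hen,ang1}, and zero numbers determine which equilibria are connected
\cite{bf,fr,wol}. Convergence and transversality extend to periodic forcing
\cite{bps,cch}. In all these results hyperbolicity is either not obtained or
is a hypothesis, and it fails at bifurcations. For almost periodic forcing
even the convergence theorem has no direct analogue \cite{sy}.

Much less is known for white noise. The comparison principle gives a largest
and a smallest complete solution, see \cite{cs,wan2}. If the noise makes the
Markov semigroup mixing, the two coincide and the attractor is a point
\cite{cs,cclr,fgs,bs}. For mixing of the Allen--Cahn equation under
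localized noise see \cite{lxz}. In general, localized noise does not make the
attractor collapse (Remark \ref{example}). Gradient random dynamical systems
are studied abstractly in \cite{cll}, and gradient structure is known to
persist under small bounded perturbations of an autonomous equation with
hyperbolic equilibria \cite{cl,cclo}. White noise is not such a
perturbation, however small its intensity. Moreover, the saddles in the
attractor depend on the future of the noise, so the Markov semigroup does not
detect them and It\^o calculus does not apply to them.

Our main result is Theorem \ref{main}. It holds for every dissipative $f$
if the $h_i$ are sufficiently many disjoint bumps. It also holds for
polynomial $f$ with a single Brownian motion, for instance one whose profile
is a bump that is not symmetric about its peak. The theorem states the
following.
\begin{itemize}
\item There are finitely many random periodic solutions $a_1,\dots,a_N$. They
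carry all invariant measures of the cocycle, and their Lyapunov exponents
are simple and nonzero.
\item Outside a single null set of noise paths, every solution converges
exponentially to some $a_i$. Every complete orbit other than the $a_i$ is a
transverse heteroclinic orbit, along which the Morse index drops.
\item The graph of connections is deterministic. Number the $a_i$ by their
values at $x=0$, and let $z_{ij}$ be the number of zeros of $a_i-a_j$. Then
$a_i$ and $a_j$ are connected if and only if no $l$ between $i$ and $j$
satisfies $z_{il}=z_{lj}=z_{ij}$.
\end{itemize}
The last statement is the random counterpart of Wolfrum's criterion
\cite{wol}. The conditions on the noise do not involve its intensity. Our
proof uses Sturm's theory of zeros on a bounded interval, and we make no claim
about unbounded domains or higher dimensions.

The main difficulty is to exclude a zero Lyapunov exponent in the middle of
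the spectrum, for a solution that depends only measurably on the past and the
future of the noise. We show that such an exponent defines a total order on
noise paths with a common future, and another on paths with a common past.
Both orders turn out to be trivial. This forces an adjoint Floquet solution
to be orthogonal to all the $h_i$, which is impossible. The argument belongs
to the family of invariance principles of Ledrappier \cite{led}, Crauel
\cite{cra} and Avila and Viana \cite{av}. Those concern extremal exponents in
finite dimensions. Here the exponent is an intermediate one, and we use no
center manifold or invariant foliation.

Section 2 contains the abstract part of this argument. Its contraction
estimate adapts an argument of Malicet \cite{mal} for random homeomorphisms
of the circle. In Section 3 we prove the linear estimates that we need for
potentials that are unbounded in time. For bounded potentials Floquet bundles
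were constructed in \cite{clm}, and an abstract random theory is in \cite{lw}.
In the last section we apply these results to \eqref{intro}.

We write $X=C([0,\ell])$, with supremum norm $\|\cdot\|$. The norm and inner
product of $L^2$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$. A solution is called
complete if it is defined for all $t\in\R$. The letter $C$ denotes positive
constants that may change from line to line.

\section{Invariant Orders over Bernoulli Shifts}

Let $W$ be a Polish space and $\Omega=W^{\Z}$. Let $P$ be the law of an
i.i.d.\ sequence $\omega=(\omega_j)$ in $W$, and let
$(\theta\omega)_j=\omega_{j+1}$. For $n\in\Z$, let $P_n$ be the law of the pair
$(\omega,\omega')$, where $\omega$ has law $P$ and $\omega'$ is obtained by
keeping the coordinates $j\ge n$ and resampling the others independently.

\begin{defn}\label{order}
An \emph{invariant order} is an antisymmetric Borel function
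$\sigma:\Omega\times\Omega\to\{-1,0,1\}$ with
$\sigma(\theta\omega,\theta\omega')=\sigma(\omega,\omega')$ that is transitive
in the following sense. If $(\omega,\omega',\omega'')$ is a random triple and
each of its pairs has one of the laws $P_n$, then almost surely
$$
\sigma(\omega,\omega')\ge0\ \text{ and }\ \sigma(\omega',\omega'')\ge0
\quad\Longrightarrow\quad\sigma(\omega,\omega'')\ge0 .
$$
We write $\omega\prec\omega'$ if $\sigma(\omega,\omega')=1$, and
$\omega\approx\omega'$ if $\sigma(\omega,\omega')=0$. The order is
\emph{trivial} if $P_0(\omega\approx\omega')=1$.
\end{defn}

\begin{lem}\label{ties}
If an invariant order is not trivial, then $P_0(\omega\approx\omega')=0$.
\end{lem}

\begin{proof}
Put $\pi(\omega)=P_0(\omega'\approx\omega\mid\omega)$. Given $\omega$, obtain
$\omega''$ by resampling the coordinates $j<0$ and, independently, $\omega'$ by
resampling the coordinates $j<-n$. The event $\{\omega\approx\omega''\}$ can be
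approximated by events depending on finitely many coordinates. Hence the
probability that $\omega\approx\omega''$ and $\omega'\not\approx\omega''$ tends
to zero as $n\to\infty$. By transitivity, so does the probability that
$\omega\approx\omega''$ and $\omega'\not\approx\omega$. The latter equals
$\E[\pi\,(1-\pi\circ\theta^{-n})]$, which tends to $\E\pi\,(1-\E\pi)$ because
$\theta$ is mixing. Thus $\E\pi\in\{0,1\}$.
\end{proof}

We define the rank of $\omega$ by
$q_n(\omega)=P_n(\omega'\prec\omega\mid\omega)$. Then
$q_n=q_0\circ\theta^n$.

\begin{lem}\label{rank}
Suppose the order is not trivial.

(i) Given $(\omega_j)_{j\ge n}$, the rank $q_n$ is uniformly distributed on
$[0,1]$. Moreover, $P_n$-almost surely, $\omega\prec\omega'$ if and only if
$q_n(\omega)<q_n(\omega')$.

(ii) There are $\gamma>0$ and an event $G\subseteq\{\omega\prec\omega'\}$ with
$P_0(G)>0$ on which $|q_n(\omega')-q_n(\omega)|\le e^{-\gamma n}$ for all
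$n\ge0$.
\end{lem}

\begin{proof}
(i). The conditional $r$th moment of $q_n$ is the probability that a given one
of $r+1$ exchangeable samples is the largest. By Lemma \ref{ties} this is
$1/(r+1)$, so $q_n$ is uniform. By transitivity, $P_n$-almost surely,
\be\label{mono}
\omega\prec\omega'\quad\Longrightarrow\quad
q_m(\omega)\le q_m(\omega')\ \text{ for all } m\ge n .
\ee
The events $\omega\approx\omega'$ and $q_n(\omega)=q_n(\omega')$ are both
$P_n$-null, and (i) follows.

(ii). By (i) and \eqref{mono}, the conditional law of $(q_0,q_1)$ given
$(\omega_j)_{j\ge0}$ is supported on a monotone set. Since $q_0$ is uniform,
$$
q_1(\omega)=T_\omega(q_0(\omega))\quad\text{almost surely},
$$
where $T_\omega:[0,1]\to[0,1]$ is the conditional quantile function of $q_1$.
It is nondecreasing and depends only on $(\omega_j)_{j\ge0}$. By Lebesgue's
theorem $J(\omega)=T_\omega'(q_0(\omega))$ exists almost surely, and
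$\E J\le1$. If $J=1$ almost surely, then $T_\omega$ is the identity, so $q_0$
is $\theta$-invariant. This contradicts ergodicity. Since $\log J\le J-1$,
with equality only for $J=1$, we get $\E\log J<0$.

For $0<r\le1$ let
$$
J_r(\omega)=\sup_{0<|y-q_0(\omega)|\le r}
\frac{|T_\omega(y)-T_\omega(q_0(\omega))|}{|y-q_0(\omega)|}.
$$
The Hardy--Littlewood inequality for the measure $dT_\omega$ gives
$P(J_1>t)\le C/t$, so $\log^+J_1$ is integrable. As $J_r$ decreases to $J$, we
can choose $r$ and $\gamma>0$ with $\E\log J_r<-\gamma$. By the ergodic theorem
there is a finite $K(\omega)\ge1$ such that
$\prod_{0\le j<n}J_r(\theta^j\omega)\le K(\omega)e^{-\gamma n}$ for all
$n\ge0$. Let
$$
G=\{0<q_0(\omega')-q_0(\omega)\le r/K(\omega)\}.
$$
By (i), $P_0(G)>0$. Under $P_0$ we have
$T_{\theta^n\omega}=T_{\theta^n\omega'}$ for $n\ge0$. Induction on $n$ therefore
gives $|q_n(\omega')-q_n(\omega)|\le re^{-\gamma n}$ on $G$, after a null set
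is removed.
\end{proof}

The main result of this section says that two independent order intervals
overlap with exponentially small probability.

\begin{thm}\label{overlap}
Suppose the order is not trivial, and let $G$, $\gamma$ be as in Lemma
\ref{rank}. Let $n\ge0$. Let $(\omega,\omega')$ and
$(\tilde\omega,\tilde\omega')$ be pairs with law $P_0$ that share the
coordinates $j\ge n$ and are conditionally independent given them. Then the
event
$$
(\omega,\omega')\in G,\qquad(\tilde\omega,\tilde\omega')\in G,\qquad
\tilde\omega\prec\omega',\qquad\omega\prec\tilde\omega'
$$
has probability at most $2e^{-\gamma n}$.
\end{thm}

\begin{proof}
The pairs $(\tilde\omega,\omega')$, $(\omega,\tilde\omega')$ and
$(\omega,\tilde\omega)$ have law $P_n$. On the event in question, Lemma
\ref{rank} gives
$q_n(\tilde\omega)<q_n(\omega')\le q_n(\omega)+e^{-\gamma n}$, and similarly
$q_n(\omega)<q_n(\tilde\omega)+e^{-\gamma n}$. But $q_n(\omega)$ and
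$q_n(\tilde\omega)$ are independent and uniform on $[0,1]$.
\end{proof}

By reversing time, the results of this section also hold for the laws $P_n^-$
of pairs that share the coordinates $j<-n$.

\section{Linear Parabolic Equations with Random Potentials}

In this section we consider
\be\label{lin}
w_t=w_{xx}+c(t,x)w,\qquad w_x(t,0)=w_x(t,\ell)=0,
\ee
where $c$ is measurable and bounded on bounded time intervals. Let $U(t,s)$ be
the solution operator. If $-M\le c\le\alpha$ for $0\le t\le1$, the maximum
principle and Duhamel's formula give
\be\label{smooth}
\|w(1)\|\le e^{\alpha}\|w(0)\|,\qquad
\|w(1)\|_{C^1}\le C_\alpha(1+M)\|w(0)\|_2 .
\ee
We will often use the following compactness property. A bounded sequence of
solutions with uniformly bounded potentials has a subsequence that converges
in $C^1$, locally uniformly after the initial time. The limit solves
\eqref{lin} with a weak-$*$ limit of the potentials.

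\subsection{Zero Numbers and Lower Bounds}

Let $z(\varphi)$ be the number of sign changes of $\varphi\in X$. Parts (i) and
(ii) of the next lemma are Sturm's theorem, in the form proved in
\cite{mat2} and \cite[Theorems B and C]{ang2}. Part (iii) follows from them,
because all zeros are simple except at a discrete set of times.

\begin{lem}\label{sturm}
Let $w\not\equiv0$ solve \eqref{lin} on $[t_0,t_1]$.

(i) The function $z(w(t))$ is nonincreasing. For $t_0\le s<t$, the number of
zeros of $w(t)$ in $[0,\ell]$ is finite and at most $z(w(s))$.

(ii) If $s<t<s'$ and $w(t)$ has a multiple zero, then $z(w(s'))<z(w(s))$. In
particular this holds if $w(t,0)=0$.

(iii) Suppose $w_j(t)\to w(t)$ in $C^1$ for all $t\in(t_0,t_1)$. If
$z(w_j(t))\le k$ for all such $t$ and all $j$, then the same is true of $w$.
This also holds with $\ge$ in place of $\le$.
\end{lem}

For a solution on a right or left half-line we put
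$z_\pm(w)=\lim_{t\to\pm\infty}z(w(t))$. If $w$ vanishes identically on the
half-line, we put $z_+(w)=+\infty$ or $z_-(w)=-1$, respectively.

To obtain explicit constants we use exterior powers, following Karlin and
McGregor \cite{km}. Identify $\bigwedge^mL^2$ with $L^2(S_m)$, where
$S_m=\{0<x_1<\dots<x_m<\ell\}$, by
$w_1\wedge\dots\wedge w_m=\det(w_i(x_j))$. Then $\bigwedge^mU$ is the solution
operator of
$$
\xi_t=\Delta\xi+\sum_{j=1}^mc(t,x_j)\,\xi\quad\text{in }S_m,
$$
with Dirichlet conditions on the faces $x_j=x_{j+1}$ and Neumann conditions on
the other two faces. Let $K_t\ge0$ be the heat kernel for these boundary
conditions. If $-M\le c\le M'$ on $[s,t]$, then by comparison
\be\label{kernel}
e^{-mM(t-s)}K_{t-s}\le\text{ kernel of }{\textstyle\bigwedge^m}U(t,s)
\le e^{mM'(t-s)}K_{t-s}.
\ee

The eigenfunctions of $K_t$ are the normalized determinants $D_J$ of the
functions $\cos(j\pi x/\ell)$, $j\in J$, where $J$ is a set of $m$ nonnegative
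integers. The eigenvalues are $e^{-\mu_Jt}$, with
$\mu_J=\sum_{j\in J}(j\pi/\ell)^2$. Let $D$ and $\mu$ correspond to
$J=\{0,\dots,m-1\}$. In the variables $y_i=\cos(\pi x_i/\ell)$, the cosines are
Chebyshev polynomials $T_j$ and $D$ is a multiple of the Vandermonde
determinant. We may take $D>0$. The quotient $D_J/D$ is a bounded multiple of a
determinant of divided differences of the $T_j$. Since
$|T_j^{(r)}|\le j^{2r}$ on $[-1,1]$, it is bounded by a polynomial in $\max J$.
The eigenfunction expansion now gives an integer $t_m$ such that
\be\label{ground}
K_t(x,y)\le C_tD(x)D(y)\quad(t>0),\qquad
K_{t_m}(x,y)\ge\tfrac12e^{-\mu t_m}D(x)D(y).
\ee

\begin{lem}\label{harnack}
Let $w$ solve \eqref{lin} on $[-1,1]$ with $|c|\le M$ and $z(w(-1))\le k$. Then
$$
\|w(0)\|\le e^{C_k(1+M)}\|w(1)\|,
$$
where $C_k$ depends only on $k$ and $\ell$.
\end{lem}

\begin{proof}
We may assume $w\ne0$. Write $w=\sum_{i=1}^m\pm w_i$ with $m\le k+1$, where the
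$w_i$ are solutions whose initial values are nonnegative, nonzero and supported
in consecutive intervals. Then $\xi=w_1\wedge\dots\wedge w_m$ is nonnegative and
nonzero at $t=-1$. By \eqref{kernel} and \eqref{ground},
$$
\|\xi(-\tfrac12)\|_2\le Ce^{mM}(\xi(-1),D),\qquad
\|\xi(1)\|_2\ge(\xi(1),D)\ge e^{-2mM-2\mu}(\xi(-1),D).
$$
So the product of the singular values of $U(1,-\frac12)$ on the span of the
$w_i(-\frac12)$ is at least $e^{-C(1+M)}$. Each singular value is at most
$e^{2M}$. Hence the smallest one is at least $e^{-C(1+M)}$, with a larger $C$.
This gives $\|w(-\frac12)\|_2\le e^{C(1+M)}\|w(1)\|_2$. Finally,
$\|w(0)\|\le Ce^M\|w(-\frac12)\|_2$.
\end{proof}

\subsection{Floquet Solutions}

Let $(\Omega,P,\theta)$ be as in Section 2. Let $c_\omega$ be a continuous
potential that depends measurably on $\omega$ and satisfies
\be\label{statpot}
c_\omega(t+1,x)=c_{\theta\omega}(t,x),\qquad c_\omega\le\alpha,\qquad
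\E\sup_{0\le t\le1}\|c_\omega(t)\|<\infty .
\ee
The adjoint equation is $-\rho_t=\rho_{xx}+c_\omega\rho$ with Neumann
conditions. For solutions $w$ and $\rho$ of the two equations, $(w,\rho)$ does
not depend on $t$.

\begin{prop}\label{floquet}
Suppose \eqref{statpot} holds. Then the Lyapunov exponents
$\chi_0>\chi_1>\cdots$ of \eqref{lin} are finite and simple, and
$\chi_k\le\alpha-k^2/\ell^2$. For almost every $\omega$ there are complete
solutions $e_k=e_k^\omega$ of \eqref{lin} and $\rho_k=\rho_k^\omega$ of the
adjoint equation, measurable in $\omega$, with the following properties.

(i) $z(e_k(t))=k$ and $e_k(t,0)>0$ for all $t$, $\|e_k(0)\|=1$, and
$\E\log\|e_k(\pm1)\|=\pm\chi_k$.

(ii) $\rho_k(0)$ has at most $k$ zeros in $(0,\ell)$.

(iii) If $w$ is a solution on a right half-line with $z_+(w)>k$, or on a left
half-line with $z_-(w)<k$, then $(w,\rho_k)=0$.

(iv) Every nonzero complete solution with $z(w(t))\equiv k$ is a multiple of
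$e_k$.
\end{prop}

\begin{proof}
The operators $U(1,0)$ on $L^2$ are compact and injective, with norm at most
$e^\alpha$. We apply the multiplicative ergodic theorem \cite{rue,ll}. It gives
exponents $\chi_0\ge\chi_1\ge\cdots$ such that $\chi_0+\dots+\chi_{m-1}$ is the
growth rate of $\bigwedge^mU(n,0)$. By \eqref{kernel} this rate is finite and at
most $m\alpha-\mu$. Taking $m=k+1$ gives
$\chi_k\le\alpha-\pi^2k(2k+1)/(6\ell^2)\le\alpha-k^2/\ell^2$.

By \eqref{kernel} and \eqref{ground}, the kernel of $\bigwedge^mU(t_m,0)$ lies
between two positive multiples of $D(x)D(y)$. By Birkhoff's theorem \cite{bir},
this operator strictly contracts Hilbert's projective metric on the positive
cone. By the ergodic theorem, for $n\in t_m\mathbb N$ the kernel of
$\bigwedge^mU(n,0)$ has the form $A_n(x)B_n(y)(1+O(e^{-\gamma n}))$ with some
$\gamma>0$. The ratio of its first two singular values therefore grows
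exponentially, which means that $\chi_{m-1}>\chi_m$.

The multiplicative ergodic theorem now provides invariant lines $\R e_k$ with
exponent $\chi_k$ in both time directions. It also provides closed invariant
complements $Y_k$ of $\spn\{e_0,\dots,e_k\}$, with tempered projections, on
which the norms of $U(n,0)$ and $U(0,-n)$ have growth rate $\chi_{k+1}$. Let
$\rho_k$ be the adjoint solution that annihilates $Y_k$ and
$e_0,\dots,e_{k-1}$, with $(e_k,\rho_k)=1$.

The images of the positive cone under $\bigwedge^mU(0,-n)$ shrink to an
invariant ray. Its generator is comparable to $D$, so it grows at the top rate.
The line that it spans is thus asymptotic to the top Oseledets line, and the two
coincide by Poincar\'e recurrence. The same applies to the adjoint cocycle.
Hence, at integer times,
\be\label{cheb}
e_0\wedge\dots\wedge e_k\ \text{ and }\ \rho_0\wedge\dots\wedge\rho_k
\ \text{ do not vanish in } S_{k+1}.
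\ee
It follows that $e_k$ and $\rho_k$ have at most $k$ zeros in $(0,\ell)$, which
proves (ii).

Suppose $\varphi\ne0$ has exactly $j$ sign changes, located at
$x_1<\dots<x_j$. By \eqref{cheb}, the function
$x\mapsto(\rho_0\wedge\dots\wedge\rho_j)(x,x_1,\dots,x_j)$ changes sign at these
points and has no other zero in $(0,\ell)$. So $\varphi$ is not orthogonal to
all of $\rho_0,\dots,\rho_j$. Therefore $z(e_k)\ge k$. Thus $z(e_k(t))=k$ at
integer times, and then at all times. By Lemma \ref{sturm}, all zeros of
$e_k(t)$ are simple and $e_k(t,0)\ne0$, so we can normalize $e_k$ as in (i). By
\eqref{smooth} and Lemma \ref{harnack}, $\log\|e_k(\pm1)\|$ is integrable. By
\eqref{smooth}, growth rates in $L^2$, $X$ and $C^1$ agree. The ergodic theorem
gives (i).

Let $w$ be a solution on a right half-line that is not orthogonal to all the
$\rho_j$. Let $j$ be the least index with $(w,\rho_j)\ne0$. Then the
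$C^1$-distance from $w(n)/\|w(n)\|$ to $\pm e_j^{\theta^n\omega}(0)$ tends to
zero. The zeros of $e_j$ are simple, so by recurrence $z(w(n))=j$ for infinitely
many $n$. Hence $z_+(w)=j$. This proves the first half of (iii).

Let $w\ne0$ be a solution on a left half-line with $z_-(w)<\infty$. By Lemma
\ref{harnack}, $\|w(-n)\|\le e^{Cn}$ for large $n$. If $\chi_{K+1}<-C$, the
component of $w$ in $Y_K$ must therefore vanish. So
$w=\sum_{i\le j}\beta_ie_i$ with $\beta_j\ne0$. As $t\to-\infty$ the last term
dominates, and as before $z_-(w)=j$. This proves the second half of (iii).
Finally, a complete solution with $z\equiv k$ lies in $\spn\{e_0,\dots,e_k\}$
and is orthogonal to $\rho_0,\dots,\rho_{k-1}$. This gives (iv).
\end{proof}

\section{Pullback Attractors for Reaction-Diffusion Equations}

\subsection{Cocycles and Random Periodic Solutions}

We return to \eqref{intro}. We assume that $f$, $g$ and the $h_i$ are smooth,
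that $h_i'(0)=h_i'(\ell)=0$, and that $g$ has period $1$ in $t$. Any other
period is reduced to this one by scaling. We also assume that, for some $p>2$
and $\alpha,\alpha_1,\alpha_2,\alpha_3>0$,
\be\label{f}
f(x,s)s\le-\alpha_1|s|^p+\alpha_2,\qquad
\partial_sf\le\alpha,\qquad
|\partial_sf|+|\partial_s^2f|\le\alpha_2(1+|s|)^{\alpha_3}.
\ee
These assumptions are in force throughout the section. Where indicated, we use
one of the following conditions on the noise.
\begin{itemize}
\item[(N1)] $d>\ell\sqrt\alpha$, and the $h_i$ are nonnegative, not identically
zero, and vanish in $(0,\ell)$ outside pairwise disjoint open intervals.
\item[(N2)] $d=1$, and $f$ is a polynomial in $s$ of degree $q\ge3$ with constant
leading coefficient. The profile $h=h_1$ has compact support in $(0,\ell)$, and
there is $x_0$ with $h(x_0)h'(x_0)\ne0$ such that
$$
(|h(x)|,|h'(x)|)\ne(|h(x_0)|,|h'(x_0)|)\quad\text{for all }x\ne x_0 .
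$$
\end{itemize}
For example, let $h\ge0$ be a bump that is positive on an interval and has just
one critical point there. Then $h$ is admissible in (N2) unless it is symmetric
about that point.

We identify the Brownian path $\omega$ with the i.i.d.\ sequence of its
increments $\omega_j=(\omega(j+t)-\omega(j))_{0\le t\le1}$. This places us in
the setting of Section 2, and we complete the measure $P$. Solutions are defined
for each path by the deterministic equation for $u-\sum_ih_i\omega^i$. The
initial value problem is globally well posed in $X$. The map $\Phi(\omega)$ from
time $0$ to time $1$ is jointly continuous in $\omega$ and the initial value. The
difference of two solutions $u,v$ with the same noise solves \eqref{lin} with
\be\label{pot}
c=-\lambda+\int_0^1\partial_sf(x,v+r(u-v))\,dr\le\alpha .
\ee

\begin{defn}
A \emph{random periodic solution} is a measurable map $a:\Omega\to X$ such that
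$\Phi(\omega)a(\omega)=a(\theta\omega)$ almost surely. Maps that agree almost
surely are identified. We call $a$ \emph{adapted} if it is a function of
$(\omega_j)_{j<0}$. An \emph{invariant measure} is a probability measure on
$\Omega\times X$ with marginal $P$ that is preserved by
$(\omega,u)\mapsto(\theta\omega,\Phi(\omega)u)$.
\end{defn}

For $\omega$ in an invariant set of full measure, $a$ extends to a complete
solution $a^\omega(t)$ with $a^\omega(0)=a(\omega)$ and
$a^\omega(t+1)=a^{\theta\omega}(t)$. Up to null sets and notation, these are the
periodic complete quasi-solutions of \cite{wan1,wan2}.

\subsection{Uniform Estimates of Solutions}

\begin{lem}\label{bound}
There is an integrable $M(\omega)\ge1$, depending only on $\omega_{-1}$ and
$\omega_0$, with the following property. For any solutions $u,v$ that start at or
before time $-1$, we have $\|u(t)\|_{C^1}\le M$ and $|c|\le M$ for $0\le t\le1$,
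where $c$ is given by \eqref{pot}.
\end{lem}

\begin{proof}
Let $\varrho=\sup_{|t|\le1}|\omega(t)-\omega(-1)|$. Let $y$ solve
$y'=-\frac12\alpha_1y^{p-1}$ with $y(-1)=+\infty$. By \eqref{f}, for large $C$
the functions $\pm[y(t)+C(1+\varrho)(t+2)]$ are a supersolution and a subsolution
on $(-1,1]$ of the equation for $u-\sum_ih_i(\omega^i(t)-\omega^i(-1))$. Hence
$\|u(t)\|\le C(1+\varrho)$ on $[-\frac12,1]$. By \eqref{f} and Duhamel's formula,
we can take for $M$ a polynomial in $\varrho$.
\end{proof}

In particular, there is a compact absorbing set and every complete solution is
tempered. By the characterization in \cite{wan1}, the tempered pullback attractor
at time $t$, for the noise path $\omega$, is
\be\label{att}
\mathcal A^\omega(t)=\{u(t):\ u\text{ is a complete solution of \eqref{intro}}\}.
\ee

\begin{lem}\label{kstar}
There is a constant $k_*$ such that, for almost every $\omega$, any two solutions
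$u,v$ on a left half-line satisfy $z_-(u-v)\le k_*$.
\end{lem}

\begin{proof}
Choose $M_0$ with $P(M>M_0)<1/(1+\alpha)$. We claim that there is $k_*$ such that
every nonzero solution of \eqref{lin} on $[0,1]$ with $|c|\le M_0$ and
$\|w(1)\|\ge e^{-1}\|w(0)\|$ has $z(w(1))\le k_*$. Otherwise, normalizing
$\|w(0)\|=1$ and passing to a limit, we would obtain a nonzero solution with
infinitely many zeros at positive times. This contradicts Lemma \ref{sturm}.

Now let $w=u-v\ne0$. By Lemma \ref{bound}, $\log\|w(-n)\|\le o(n)$. The increments
$\log\|w(j+1)\|-\log\|w(j)\|$ are at most $\alpha$. So the negative integers $j$
at which the increment is at least $-1$ have lower density at least
$1/(1+\alpha)$. By the ergodic theorem, infinitely many of them satisfy
$M(\theta^j\omega)\le M_0$. For these $j$ we have $z(w(j+1))\le k_*$.
\end{proof}

\begin{lem}\label{cover}
There are a constant $C_0$ and events $H_m$, depending only on
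$\omega_0,\dots,\omega_{m-1}$, such that $P(H_m)\to1$ and the following holds on
$H_m$. The set of values $u(m)$ of all solutions starting at time $0$ is covered
by at most $e^{C_0m}$ sets of $C^1$-diameter at most $e^{-m}$.
\end{lem}

\begin{proof}
For $A\ge1$, a ball of radius $Ar$ in $C^1$ is covered by at most $e^{CA}$ sets of
diameter $r/4$ in $X$. Write $M_j=M(\theta^j\omega)$. By Lemma \ref{bound}, the
values at time $1$ are covered by $e^{CM_1}$ sets of diameter $1$ in $X$. By
\eqref{smooth}, a set of values of diameter $r$ at time $j\ge1$ is mapped to a set
of $C^1$-diameter at most $CM_jr$ at time $j+1$. This set is covered by $e^{CM_j}$
sets of diameter $r/4$ in $X$. By induction, the values at time $m$ are covered by
$\exp(C\sum_{j=1}^{m-1}M_j)$ sets of $C^1$-diameter at most $CM_{m-1}4^{-m}$. The
ergodic theorem completes the proof.
\end{proof}

Let $a$ be a random periodic solution. The potential
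$c^a_\omega=\partial_sf(x,a^\omega)-\lambda$ satisfies \eqref{statpot}, and we use
the notation $\chi_k$, $e_k$, $\rho_k$ of Proposition \ref{floquet} for it. We call
$a$ \emph{hyperbolic} if no $\chi_k$ is zero. Its \emph{Morse index} $\ind(a)$ is
the number of positive exponents.

Fix $k\ge0$. For an integer $L\ge3$, consider the nonzero functions $w$ on
$[-L,L]$ with $z(w(t))\equiv k$ that are of one of the following types:
\begin{itemize}
\item[(A)] $w=u-a^\omega$, where $u$ solves \eqref{intro} and $\|w(0)\|\le1/L$;
\item[(B)] $w$ solves \eqref{lin} with $|c-c^a_\omega|\le1/L$.
\end{itemize}
Let $\eta_L(\omega)$ be the supremum, over all these $w$, of
\be\label{eta}
\sum_{\pm}\Big|\log\frac{\|w(\pm1)\|}{\|w(0)\|}-\log\|e_k(\pm1)\|\Big|
+\min\Big\{1,\ \Big\|\frac{\sgn w(0,0)}{\|w(0)\|}\,w(0)-e_k(0)\Big\|_{C^1}\Big\}.
\ee
It is measurable by the measurable projection theorem.

\begin{lem}\label{local}
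There is an integrable $B(\omega)$ that bounds both \eqref{eta} and
$|\log(\|w(\pm1)\|/\|w(0)\|)|$ for all these $w$, even if the condition
$\|w(0)\|\le1/L$ is dropped from (A). Moreover, $\E\eta_L\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
The first assertion follows from \eqref{smooth} and Lemmas \ref{harnack} and
\ref{bound}. By dominated convergence, it remains to show that $\eta_L\to0$ almost
surely. Let $w_L$ be of type (A) or (B), with $L\to\infty$. By the same estimates,
$w_L/\|w_L(0)\|$ is bounded on every bounded time interval. In case (A) this
implies that $w_L\to0$ locally uniformly. So in both cases the potentials converge
to $c^a_\omega$ locally uniformly. Every limit point of $w_L/\|w_L(0)\|$ is
therefore a nonzero complete solution for the potential $c_\omega^a$, and it has
$z\equiv k$ by Lemma \ref{sturm}(iii). By Proposition \ref{floquet}(iv) it equals
$\pm e_k$.
\end{proof}

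\subsection{Hyperbolicity of Random Periodic Solutions}

We keep $a$ fixed and compare its values for two noise paths. For a pair
$(\omega,\omega')$ we write
$$
w=a^{\omega'}-a^\omega .
$$
Under $P_n$ this function solves \eqref{lin} for $t\ge n$. Furthermore,
$w(j)\to0$ in probability as $j\to+\infty$. Indeed,
$(\theta^j\omega,\theta^j\omega')$ has law $P_{n-j}$, and $a$ can be approximated
in probability by functions of finitely many coordinates. Similarly, under $P_n^-$
the function $w$ solves \eqref{lin} for $t\le-n$, and $w(j)\to0$ in probability as
$j\to-\infty$.

\begin{lem}\label{pair}
Let $(\omega,\omega')$ be a random pair such that $\omega$ has law $P$ and the law
of $\omega'$ is absolutely continuous with respect to $P$. Suppose that
$\omega_j'=\omega_j$ for $j\ge n$, and that $w(j)\to0$ in probability as
$j\to+\infty$. Let $0\le k<\infty$. Then, in probability on the event
$\{z_+(w)=k\}$,
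\be\label{rate}
\frac1j\log\|w(j)\|\to\chi_k,\qquad
\Big\|\frac{\sgn w(j,0)}{\|w(j)\|}\,w(j)-e_k^{\theta^j\omega}(0)\Big\|_{C^1}\to0 .
\ee
In particular, this event is null if $\chi_k>0$.

Suppose instead that the two paths agree on a left half-line and that $w(j)\to0$
in probability as $j\to-\infty$. Then $z_-(w)\le k_*$ almost surely, \eqref{rate}
holds as $j\to-\infty$ on $\{z_-(w)=k\}$, and this event is null if $\chi_k<0$.
\end{lem}

\begin{proof}
Fix $L$. On $\{z_+(w)=k\}$ we have $z(w)\equiv k$ on $[j-L,j+L]$ for all large $j$.
The quantity \eqref{eta}, centered at time $j$, is then at most
$$
\eta_L(\theta^j\omega)+B(\theta^j\omega)\mathbf 1_{\{\|w(j)\|>1/L\}} .
$$
The expectation of this bound tends to $\E\eta_L$ as $j\to\infty$, and
$\E\eta_L$ is arbitrarily small. This gives the second limit in \eqref{rate}. The
first follows by summing over $j$ and applying the ergodic theorem to
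$\log\|e_k(1)\|$. The proof for negative times is the same, once Lemma \ref{kstar}
is applied.
\end{proof}

The next lemma is the central step of the paper.

\begin{lem}\label{invariance}
Suppose $\chi_k=0$. Then, for every $n$, we have $z_+(w)>k$ almost surely under
$P_n$, and $z_-(w)<k$ almost surely under $P_n^-$.
\end{lem}

\begin{proof}
By Lemma \ref{pair},
\be\label{zk}
z_+(w)\ge k\quad P_n\text{-almost surely, for every }n .
\ee
Suppose $\omega$ and $\omega'$ agree on a right half-line and $z_+(w)=k$. By Lemma
\ref{sturm}(ii), $w(t,0)$ has a constant sign for large $t$. Let
$\sigma(\omega,\omega')$ be this sign, and put $\sigma=0$ for all other pairs. Then
$\sigma$ is antisymmetric and shift invariant.

Fix $\varepsilon\in(0,-\chi_{k+1})$. By \eqref{rate} and \eqref{zk}, in
$P_n$-probability,
$$
e^{\varepsilon j}w(j,0)\ \longrightarrow\
\begin{cases}+\infty&\text{if }\sigma=1,\\ 0&\text{if }\sigma=0,\\
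-\infty&\text{if }\sigma=-1.\end{cases}
$$
Here we used that $e_k^{\theta^j\omega}(0,0)$ is a positive stationary sequence.
Since
$a^{\omega''}-a^\omega=(a^{\omega''}-a^{\omega'})+(a^{\omega'}-a^\omega)$, it
follows that $\sigma$ is transitive. So $\sigma$ is an invariant order, and the
first assertion says that it is trivial.

Suppose it is not, and let $G$ and $\gamma$ be as in Lemma \ref{rank}. Put
$m=\lfloor\gamma n/(2C_0)\rfloor$, with $C_0$ from Lemma \ref{cover}. Let $G_n$ be
the set of $(\omega,\omega')\in G$ such that $\theta^n\omega\in H_m$ and
\be\label{robust}
\|\varphi-w(n+m)\|_{C^1}\le e^{-m}\quad\Longrightarrow\quad
z(\varphi)=k\ \text{ and }\ \varphi(0)>0 .
\ee
On $G$ we have $\sigma=1$. Since $\chi_k=0$, \eqref{rate} shows that in probability
on $G$ the norm of $w(n+m)$ is $e^{o(n)}$, and its direction is $C^1$-close to
$e_k^{\theta^{n+m}\omega}(0)$. The latter function has $k$ simple interior zeros, is
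positive at $x=0$ and nonzero at $x=\ell$, and its law does not depend on $n$.
Therefore $P_0(G_n)\to P_0(G)>0$.

Take two pairs $(\omega,\omega')$ and $(\tilde\omega,\tilde\omega')$ as in Theorem
\ref{overlap}. Let $F_n$ be the event that both belong to $G_n$ and
$$
\|a^\omega(n+m)-a^{\tilde\omega}(n+m)\|_{C^1}\le e^{-m}.
$$
Condition on the common coordinates $j\ge n$. If $\theta^n\omega\in H_m$, the
possible values of $a^\omega(n+m)$ are divided among at most $e^{C_0m}$ sets of
diameter at most $e^{-m}$. By the Cauchy--Schwarz inequality,
\be\label{collide}
\operatorname{Prob}(F_n)\ge e^{-C_0m}\,
\E\big[P_0(G_n\mid(\omega_j)_{j\ge n})^2\big]\ge e^{-\gamma n/2}P_0(G_n)^2 .
\ee
On $F_n$, \eqref{robust} shows that at time $n+m$ the function
$a^{\omega'}-a^{\tilde\omega}$ has $k$ sign changes and is positive at $x=0$. The
pair $(\tilde\omega,\omega')$ has law $P_n$. So by \eqref{zk} this zero number never
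drops afterwards, and the value at $x=0$ remains positive. Thus
$\tilde\omega\prec\omega'$. In the same way $\omega\prec\tilde\omega'$. Theorem
\ref{overlap} now gives $\operatorname{Prob}(F_n)\le2e^{-\gamma n}$, which
contradicts \eqref{collide} for large $n$.

For the second assertion we use the reversed form of Section 2. By Lemma
\ref{pair}, $z_-(w)\le k$ almost surely under $P_n^-$. Let $\sigma$ be the sign of
$w(t,0)$ near $t=-\infty$ if $z_-(w)=k$, and let $\sigma=0$ otherwise. Transitivity
follows from the limits of $e^{\varepsilon|j|}w(j,0)$ as $j\to-\infty$, where
$0<\varepsilon<\chi_{k-1}$ (any $\varepsilon>0$ will do if $k=0$). We impose
\eqref{robust} at time $-n$, and apply Lemma \ref{cover} on the interval
$[-n-m,-n]$, where the four paths agree. Then \eqref{collide} holds as before. A
difference with $z_-\le k$ that has $k$ sign changes at time $-n$ has $z\equiv k$ at
all earlier times. So its sign at $x=0$ is constant there, and we reach the same
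contradiction.
\end{proof}

The conditions on the noise enter only through the following lemma. In case (N2)
we compute Lie brackets as in the hypoelliptic theory of \cite{hm}. Our argument is
pathwise, because neither $a$ nor $\rho_k$ is adapted.

\begin{lem}\label{nondeg}
Suppose (N1) or (N2) holds, and let $\chi_k\ge0$. Then almost surely the functions
$t\mapsto(\rho_k(t),h_i)$, $1\le i\le d$, do not all vanish identically on $[0,1]$.
\end{lem}

\begin{proof}
Suppose they do, and write $\rho=\rho_k$. Under (N1), $\rho(0)$ has a zero in each
of $d$ disjoint intervals. Proposition \ref{floquet} then gives
$d\le k\le\ell\sqrt\alpha$, a contradiction.

Assume (N2). We may suppose that $\omega$ is not $C^1$ on any interval. Put
$u=a^\omega$, $v=u-h\omega$ and $\mathcal F(t,u)=u_{xx}-\lambda u+f(x,u)+g$, so that
$v_t=\mathcal F(t,u)$. By interior regularity, $v$, $\rho$ and all their
$x$-derivatives are $C^1$ in $t$ near the support of $h$.

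By a field $Y(t,u)$ we mean a polynomial in $u,u_x,u_{xx},\dots$ whose coefficients
are smooth in $(t,x)$ and vanish outside the support of $h$. Put
$$
[Y,Z]=D_uZ\cdot Y-D_uY\cdot Z,\qquad\mathcal DY=\partial_tY+[\mathcal F,Y].
$$
Suppose $(\rho(t),Y(t,u(t)))=0$ on $(0,1)$. The function
$Q(t,r)=(\rho(t),Y(t,v(t)+rh))$ is a polynomial in $r$ with $C^1$ coefficients, and
$Q(t,\omega(t))=0$. If $\partial_rQ(t,\omega(t))\ne0$ for some $t$, the implicit
function theorem would make $\omega$ of class $C^1$ near $t$. So
$\partial_rQ(t,\omega(t))\equiv0$. Repeating this for the higher derivatives gives
$Q\equiv0$. Evaluating $\partial_rQ$ and $\partial_tQ$ at $r=\omega(t)$, we find that
$\rho$ annihilates $[h,Y]$ and $\mathcal DY$ as well.

Let $\mathcal I$ be the smallest linear space of fields that contains $h$ and is
invariant under $[h,\cdot]$ and $\mathcal D$. We have shown that $\rho$ annihilates
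$\mathcal I$ along $u$. Both operations are derivations. Hence the set of fields $Y$
with $[Y,\mathcal I]\subseteq\mathcal I$ is invariant under them, and it contains
$h$. So $\mathcal I$ is a Lie algebra. Let $V$ be the space of its elements that do
not depend on $u$.

After translating $u$ by a smooth function of $x$, we have
$\mathcal F=u_{xx}+\sum_{j=0}^qb_ju^j$, where $b_{q-1}=0$ and $b_q$ is a nonzero
constant. For $\phi\in V$,
\be\label{Dphi}
-\mathcal D\phi=\mathcal L\phi+\sum_{j=2}^qjb_j\phi\,u^{j-1}\in\mathcal I,
\qquad\mathcal L=\partial_x^2+b_1-\partial_t .
\ee
Taking $q-2$ or $q-1$ further brackets with elements of $V$, we get
\be\label{prod}
\phi_1\cdots\phi_{q-1}u\in\mathcal I,\qquad\phi_1\cdots\phi_q\in V
\qquad\text{for all }\phi_i\in V .
\ee
Let $\kappa=h^{q-1}$. Then $\kappa V\subseteq V$, and $\kappa^ru\in\mathcal I$ for
all integers $r\ge1$. Write the field \eqref{Dphi} as $\sum_{j=0}^{q-1}y_ju^j$. Since
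$[\kappa^ru,y_ju^j]=(j-1)\kappa^ry_ju^j$, we have
$$
\sum_{j=0}^{q-1}(j-1)^i\kappa^qy_ju^j\in\mathcal I\qquad(1\le i\le q-1).
$$
Inverting this Vandermonde system gives $\kappa^qy_0=\kappa^q\mathcal L\phi\in V$.
The identity
$$
\mathcal L(\kappa^2h)-2\kappa\mathcal L(\kappa h)+\kappa^2\mathcal Lh=2(\kappa')^2h
$$
now shows that $\kappa^q(\kappa')^2h\in V$. By \eqref{prod}, $V$ is invariant under
multiplication by $\kappa_1=\kappa^{q+1}(\kappa')^2$. By the Weierstrass theorem,
$$
\int_0^\ell\rho(t,x)\,h(x)\,\psi(\kappa(x),\kappa_1(x))\,dx=0
\qquad\text{for all }\psi\in C(\R^2),\ 0\le t\le1 .
$$
Where $h\ne0$, the pair $(\kappa,\kappa_1)$ determines $(|h|,|h'|)$. By (N2) and
compactness, each point close to $x_0$ is the only point with its value of this pair.
So every continuous function supported near $x_0$ has the form
$\psi(\kappa,\kappa_1)$. Hence $\rho(0)$ vanishes near $x_0$, which contradicts
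Proposition \ref{floquet}(ii).
\end{proof}

\begin{prop}\label{hyp}
Suppose (N1) or (N2) holds. Then every random periodic solution $a$ is hyperbolic.
It is adapted if and only if $\ind(a)=0$.
\end{prop}

\begin{proof}
Suppose $\chi_k=0$. Let $\zeta$ be a smooth $\R^d$-valued path with $\zeta(0)=0$ and
$\dot\zeta$ supported in $(0,1)$. For $r>0$ put $\omega'=\omega+r\zeta$ and
$w_r=a^{\omega'}-a^\omega$. By the Cameron--Martin theorem, $w_r$ is defined almost
surely. We claim that almost surely
\be\label{su}
z_-(w_r)<k<z_+(w_r).
\ee
Obtain $\omega''$ from $\omega$ by resampling the coordinates $j<1$. Then
$(\omega,\omega'')$ has law $P_1$, and the law of $(\omega',\omega'')$ is absolutely
continuous with respect to $P_1$. Let $0<\varepsilon<-\chi_{k+1}$. By Lemmas
\ref{pair} and \ref{invariance}, both $a^\omega(j)-a^{\omega''}(j)$ and
$a^{\omega'}(j)-a^{\omega''}(j)$ are $o(e^{-\varepsilon j})$ in probability. Hence so
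is $w_r(j)$. Lemma \ref{pair}, applied to $(\omega,\omega')$, gives $z_+(w_r)>k$.
Resampling the coordinates $j\ge0$ instead gives $z_-(w_r)<k$. This proves
\eqref{su}.

Translation along Cameron--Martin directions is continuous in probability. So there
is a sequence $r\to0$ along which $w_r(0)\to0$ almost surely. Fix such an $\omega$,
and put $N_r=\|w_r(0)\|+r$. The functions $w_r/N_r$ are bounded on bounded time
intervals. For $t\le0$ this follows from \eqref{su} and Lemma \ref{harnack}, and for
$t\ge0$ from the maximum principle. Along a subsequence, $r/N_r\to\beta$ and
$w_r/N_r\to y$ in $C^1$, locally uniformly in time. Since $N_r\to0$, the limit
satisfies
$$
y_t=y_{xx}+c^a_\omega y+\beta\sum_ih_i\dot\zeta^i,\qquad\|y(0)\|+\beta=1 .
$$
By \eqref{su} and Lemma \ref{sturm}(iii), $z_-(y)<k<z_+(y)$. If $\beta=0$, then $y$
is a nonzero solution of \eqref{lin} whose zero number increases, which is
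impossible. So $\beta>0$. By Proposition \ref{floquet}(iii),
$$
0=(y(1),\rho_k(1))-(y(0),\rho_k(0))
=\beta\sum_i\int_0^1(\rho_k(t),h_i)\,\dot\zeta^i(t)\,dt .
$$
Letting $\zeta$ run through a countable dense family, we contradict Lemma
\ref{nondeg}. So $a$ is hyperbolic.

If $\ind(a)=0$, Lemma \ref{pair} shows that $z_-(w)=-1$ under $P_0^-$. Thus
resampling the future does not change $a(\omega)$, and $a$ is adapted. Conversely,
suppose that $a$ is adapted and $\chi_0>0$. Then $w_r=0$ for $t\le0$. Comparison with
$\omega''$ shows that $w_r(j)\to0$ in probability, so $z_+(w_r)>0$ by Lemma
\ref{pair}. Hence \eqref{su} holds with $k=0$, and the preceding paragraph again
contradicts Lemma \ref{nondeg}.
\end{proof}

\subsection{Structure of Attractors}

We begin with the invariant measures. The following lemma is a measurable analogue
of the description of minimal sets in \cite{sy}, and needs no condition on the noise.

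\begin{lem}\label{dirac}
If $a\ne b$ are random periodic solutions, then $z(a^\omega(t)-b^\omega(t))$ and the
sign of $(a^\omega-b^\omega)(t,0)$ are deterministic and independent of $t$, and this
sign is nonzero. Every ergodic invariant measure is concentrated on the graph of a
random periodic solution.
\end{lem}

\begin{proof}
A stationary nonincreasing sequence is almost surely constant. So, for a stationary
pair of distinct solutions, the zero number of the difference is constant. By Lemma
\ref{sturm}(ii), the difference never vanishes at $x=0$. Ergodicity of $\theta$ gives
the first assertion.

Let $\nu$ be an ergodic invariant measure, with conditional measures $\nu_\omega$.
Then $\Phi(\omega)\nu_\omega=\nu_{\theta\omega}$. The measure
$P(d\omega)\nu_\omega(du)\nu_\omega(dv)$ therefore defines a stationary pair. So
almost surely either $u=v$, or the values of $u$ and $v$ at $x=0$ are different and
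$\Phi(\omega)$ preserves their order. The function
$$
(\omega,u)\mapsto\nu_\omega\{v:\ v|_{x=0}<u|_{x=0}\}
$$
is thus invariant, and hence constant. This forces the law of $u|_{x=0}$ under
$\nu_\omega$ to be a point mass. It follows that $\nu_\omega$ is a point mass.
\end{proof}

\begin{lem}\label{isolate}
Let $a$ be hyperbolic and let $k\ge0$. There is a random variable $\delta_k>0$ such
that the following holds for almost every $\omega$. If $u$ is a solution and
$w=u-a^\omega$ has $z_+(w)=k$, then one of the following alternatives occurs:
\begin{itemize}
\item[(i)] $\chi_k<0$ and $j^{-1}\log\|w(j)\|\to\chi_k$ as $j\to+\infty$;
\item[(ii)] $\|w(j)\|\ge\delta_k(\theta^j\omega)$ for all large $j$.
\end{itemize}
If $z_-(w)=k$, the same holds as $j\to-\infty$, with $\chi_k>0$ in (i).
\end{lem}

\begin{proof}
Choose $L$ with $\E\eta_L<|\chi_k|$. Put $\xi=\log\|e_k(1)\|$ and
$s_j=\log(L\|w(j)\|)$. By Lemma \ref{local}, for all $j$ beyond some $j_0$,
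$$
|s_{j+1}-s_j|\le B(\theta^j\omega),\qquad
|s_{j+1}-s_j-\xi(\theta^j\omega)|\le\eta_L(\theta^j\omega)\ \text{ if }s_j\le0 .
$$
Suppose $\chi_k<0$. Then
$Z(\omega)=\sup_{r\ge0}\sum_{0\le l<r}(\xi+\eta_L)(\theta^l\omega)$ is finite. If
$s_j\le-Z(\theta^j\omega)$ for one $j\ge j_0$, then by induction the sequence stays
nonpositive and tends to $-\infty$. The second estimate then applies eventually with
every larger $L$, and (i) follows. Otherwise (ii) holds with $\delta_k=e^{-Z}/L$.

Suppose $\chi_k>0$. Then
$$
Z(\omega)=\sup_{r\ge1}\Big[B(\theta^{-r}\omega)
-\sum_{0<l<r}(\xi-\eta_L)(\theta^{-l}\omega)\Big]
$$
is finite. Since $\E(\xi-\eta_L)>0$, we have $s_{j_1}>0$ for some $j_1\ge j_0$. For
$j>j_1$, consider the last index before $j$ at which the sequence is positive. Summing
the increments from there gives $s_j\ge-Z(\theta^j\omega)$, which is (ii).

For negative times we use $\log\|e_k(-1)\|$ and $\theta^{-1}$, and we take the smaller
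of the two functions $\delta_k$. The exceptional set does not depend on $u$, since the
ergodic theorem has been applied to countably many fixed functions.
\end{proof}

\begin{lem}\label{finite}
Suppose (N1) or (N2) holds. Then there are only finitely many random periodic
solutions.
\end{lem}

\begin{proof}
Otherwise, by Lemma \ref{dirac}, there is a sequence $a_n$ whose values at $x=0$ are
strictly monotone in $n$. For almost every $\omega$, the sequence $a_n^\omega$ is
precompact on bounded time intervals by Lemma \ref{bound}. Any two limit points are
complete solutions that agree at $x=0$ for all $t$. By Lemma \ref{sturm} they
coincide. So $a_n$ converges almost surely to a random periodic solution $a$, which
differs from every $a_n$ and is hyperbolic by Proposition \ref{hyp}.

By Lemma \ref{kstar}, $z(a_n-a)\le k_*$. The positive stationary sequence
$\|a_n^\omega(j)-a^\omega(j)\|$ cannot tend to zero as $j\to\infty$, so alternative
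(ii) of Lemma \ref{isolate} holds. By stationarity,
$\|a_n-a\|\ge\min_{k\le k_*}\delta_k$ almost surely. This contradicts $a_n\to a$.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Suppose \eqref{f} holds, together with (N1) or (N2).

(i) Equation \eqref{intro} has a finite number $N\ge1$ of random periodic solutions.
They can be numbered so that $a_1^\omega(t,0)<\dots<a_N^\omega(t,0)$, and the numbers
$z_{ij}=z(a_i^\omega(t)-a_j^\omega(t))$, $i\ne j$, are deterministic constants. Every
invariant measure is a convex combination of the measures carried by the graphs of the
$a_i$. The Lyapunov exponents of each $a_i$ are simple and nonzero, and $a_i$ is
adapted if and only if $\ind(a_i)=0$.

\smallskip\noindent
Furthermore, the following statements hold for all $\omega$ in a set of full measure.

(ii) Every solution converges exponentially in $C^1$ to one of the $a_j^\omega$ as
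$t\to+\infty$. Every complete solution $u$ also converges exponentially to one of the
$a_i^\omega$ as $t\to-\infty$. Either $u=a_i^\omega$, or $i\ne j$ and
\be\label{drop}
\ind(a_j)\le z_{ij}<\ind(a_i).
\ee
Thus the pullback attractor \eqref{att} consists of the $a_i^\omega$ and of
heteroclinic orbits between them, and there are no cycles.

(iii) Along every complete solution $u$, the stable and unstable directions are
transverse. That is, every $\varphi\in X$ can be written as $y_+(0)+y_-(0)$, where
$y_\pm$ solves the equation linearized at $u$ for $\pm t\ge0$ and decays exponentially
as $t\to\pm\infty$.

(iv) Let $i<j$. There is a heteroclinic orbit between $a_i^\omega$ and $a_j^\omega$,
in the direction determined by \eqref{drop}, if and only if there is no $l$ with
$i<l<j$ and $z_{il}=z_{lj}=z_{ij}$.
\end{thm}

\begin{proof}
(i). Take $\omega$ such that the empirical measures of $(\theta^j\omega)$ converge to
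$P$, and the ergodic theorem holds for $M$, in both time directions. Let $u$ be a
solution. By Lemma \ref{bound}, the empirical measures of the sequence
$(\theta^j\omega,u(j))$, $j\to+\infty$, are tight. By continuity of $\Phi$, their limit
points are invariant measures. If $u$ is complete, the same holds as $j\to-\infty$. In
particular, invariant measures exist. Since $P$ is ergodic, their ergodic components
have marginal $P$. Now (i) follows from Lemmas \ref{dirac} and \ref{finite} and
Propositions \ref{floquet} and \ref{hyp}.

(ii). Suppose $u$ is none of the $a_i^\omega$, and put $k_i=z_+(u-a_i^\omega)$. Assume
that alternative (ii) of Lemma \ref{isolate} holds for every $i$. Then
$$
\min_i\|u(j)-a_i(\theta^j\omega)\|\ge\delta(\theta^j\omega)
\quad\text{for all large }j,
$$
where $\delta>0$ is one of countably many random variables, indexed by
$(k_1,\dots,k_N)$. For each of these, Lusin's theorem lets us fix in advance a compact
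set $K\subseteq\Omega$ with $P(K)>0$ on which $\delta$ and all the $a_i$ are
continuous. We may assume that the orbit of $\omega$ visits $K$ with frequency $P(K)$.
The set
$$
\{(\tilde\omega,v):\ \tilde\omega\in K,\
\min_i\|v-a_i(\tilde\omega)\|\ge\delta(\tilde\omega)\}
$$
is closed. So every limit point of the empirical measures gives it mass at least
$P(K)$. This contradicts (i).

Hence $u(j)-a_i^\omega(j)\to0$ exponentially for some $i$. By \eqref{smooth} and Lemma
\ref{bound}, the convergence holds in $C^1$ and in continuous time. If $u$ is complete,
the numbers $z_-(u-a_i^\omega)$ are finite by Lemma \ref{kstar}, and the same argument
applies as $t\to-\infty$.

From now on we omit $\omega$. For $l\ne i$, the zeros of $a_i-a_l$ are simple. So
Poincar\'e recurrence gives the following, at either end of the time axis.
\be\label{rec}
\parbox{0.85\textwidth}{If $u$ converges to $a_i$ and $l\ne i$, then along a sequence
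of times tending to that end, $u-a_l$ has $z_{il}$ sign changes and has the sign of
$i-l$ at $x=0$.}
\ee
Let $u$ be a complete solution other than the $a_l$, running from $a_i$ to $a_j$. By
the rates in Lemma \ref{isolate}, $z_-(u-a_i)<\ind(a_i)$ and
$z_+(u-a_j)\ge\ind(a_j)$. Zero numbers do not increase, so $i\ne j$. By \eqref{rec},
$$
z_+(u-a_j)\le z_-(u-a_j)=z_{ij}=z_+(u-a_i)\le z_-(u-a_i).
$$
This proves \eqref{drop}.

(iii). Let $u$ run from $a_i$ to $a_j$, where $i=j$ is allowed. Put $m=\ind(a_j)$, so
that $m\le\ind(a_i)$. By (ii), \eqref{f} and Lemma \ref{bound}, the potential of the
linearization at $u$ is asymptotic to that of $a_j$ as $t\to+\infty$, and to that of
$a_i$ as $t\to-\infty$. We apply case (B) of Lemma \ref{local} and the ergodic theorem.
They show that a solution $y$ of the linearized equation decays exponentially at
$+\infty$ if $z_+(y)\ge m$, and at $-\infty$ if $z_-(y)<m$.

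Let $T=\spn\{\cos(r\pi x/\ell):0\le r<m\}$. Nonzero elements of $T$ have $z<m$, and
nonzero functions orthogonal to $T$ have $z\ge m$. The solutions with value in $T$ at
time $-n$ form a space of dimension $m$. Choose a basis of it that is orthonormal at
time $0$, and let $n\to\infty$. By Lemma \ref{harnack} and compactness, we obtain an
$m$-dimensional space $E$ of complete solutions whose nonzero elements have $z<m$ at
all times.

Let $y$ be the solution with $y(0)=\varphi$. At time $n$, the orthogonal projection
from $E$ to $T$ is injective, and hence bijective. So there is $y_n\in E$ with
$(y-y_n)(n)\perp T$. Then either $y=y_n$, in which case we are done, or
$z(y-y_n)\ge m$ on $[0,n]$. The sequence $y_n$ is bounded in $E$. Otherwise a limit of
$(y_n-y)/\|y_n(0)\|$ would be a nonzero element of $E$ with $z\ge m$. Let $y_-$ be a
limit point of $y_n$, and put $y_+=y-y_-$. Then $z_-(y_-)<m\le z_+(y_+)$, as required.

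(iv). Suppose $u$ connects $a_i$ and $a_j$, and let $i<l<j$. By \eqref{rec},
$(u-a_l)(t,0)$ changes sign. So $z(u-a_l)$ drops, and \eqref{rec} gives
$z_{il}\ne z_{lj}$.

Conversely, suppose there is no $l$ as in the statement. Put $k=z_{ij}$ and
$b=a_j-a_i$, and fix $n\ge1$. Split $b(-n-1)$ into its $k+1$ nodal pieces. Let $E$ be
the space of solutions on $[-n-1,-n]$ of the linear equation satisfied by $b$, with
initial values in the span of these pieces. For $y\in E$, let $u^y$ equal $a_i+y$ on
$[-n-1,-n]$ and solve \eqref{intro} afterwards. Then $u^0=a_i$ and $u^b=a_j$. For
$y\ne y'$, the difference $u^y-u^{y'}$ solves an equation of the form \eqref{lin} and
starts with at most $k$ sign changes. So it has at most $k$ zeros at every later time.

Let $x_1,\dots,x_k$ be the zeros of $b(n)$. By the last remark, the continuous map
$$
\Psi:E\to\R^{k+1},\qquad\Psi(y)=\big(u^y(n,0),u^y(n,x_1),\dots,u^y(n,x_k)\big),
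$$
is injective. By invariance of domain it is a homeomorphism onto an open set. Let $S$
be the segment from $\Psi(0)$ to $\Psi(b)$, and let $\Gamma=\Psi^{-1}(S)$. For
$y\in\Gamma\setminus\{0,b\}$, the functions $u^y-a_i$ and $a_j-u^y$ at time $n$ vanish
at $x_1,\dots,x_k$ and are positive at $x=0$. By Lemma \ref{sturm},
\be\label{between}
z(u^y-a_i)=z(a_j-u^y)=k,\qquad a_i(t,0)<u^y(t,0)<a_j(t,0)
\qquad(-n-1<t<n).
\ee
The linear map $y\mapsto y(\cdot,0)$ is injective on the finite-dimensional space $E$,
again by Lemma \ref{sturm}. So \eqref{between} shows that $\Gamma$ is bounded, and
hence compact. Thus $\Psi(\Gamma)$ is both closed and open in $S$. It follows that
$\Gamma$ is an arc from $0$ to $b$. Choose $y\in\Gamma$ with
$u^y(0,0)=\frac12(a_i+a_j)(0,0)$.

Now let $n\to\infty$. By Lemma \ref{bound}, a subsequence of these functions converges
to a complete solution $u$, which differs from $a_i$ and $a_j$. By Lemma \ref{sturm},
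$u$ satisfies \eqref{between} for all $t$. Suppose $u$ converges to $a_l$ at either
end. By \eqref{rec}, $i\le l\le j$, and if $i<l<j$ then $z_{il}=z_{lj}=k$. The latter
is excluded, so both limits belong to $\{a_i,a_j\}$. By (ii) they are different. So
$u$ connects $a_i$ and $a_j$.
\end{proof}

\begin{rem}
If $g$ does not depend on $t$, then every time shift permutes $a_1,\dots,a_N$ and
preserves their order. So it fixes each of them, and the $a_i$ are stationary
solutions.
\end{rem}

\begin{rem}\label{example}
The attractors in Theorem \ref{main} can be arbitrarily large, at every intensity of
the noise. Let $h$ be as in (N2), with support in $(0,\ell/2)$, and let $g=0$. Choose
$r\ge1$ open intervals with disjoint closures in $(\ell/2,\ell)$. On each such interval
$J$, choose a smooth function $\psi$ that equals
$-\sqrt2/\operatorname{dist}(x,\partial J)$ near the endpoints, is positive at the
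midpoint, and is affine with nonzero slope near each of its zeros. Put
$$
f(x,s)=\beta(x)s-s^3,\qquad
\beta=\lambda+\psi^2-\psi''/\psi\ \text{ on each }J,\qquad
\beta=\lambda\ \text{ elsewhere}.
$$
Then $\beta$ is smooth, and $\pm\psi$ are stationary solutions on $J$ that blow up at
the endpoints. By comparison, each of the conditions $u\ge\psi$ on $J$ and $u\le-\psi$
on $J$ is preserved for every noise path.

Choosing one of the two conditions on each interval gives $2^r$ disjoint, closed,
forward invariant sets. By Theorem \ref{main}(ii) and ergodicity, each contains one of
the $a_i$. So $N\ge2^r$. The two alternating choices give a pair with
$z_{ij}=k\ge r-1$. Among the pairs with this zero number, one with the least $|i-j|$ is
connected, by Theorem \ref{main}(iv). By \eqref{drop}, some $a_i$ therefore has Morse
index at least $r$. All of this remains true when $h$ is multiplied by any nonzero
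constant.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ang1} S. Angenent, The Morse--Smale property for a semilinear parabolic
equation, {\em J. Differential Equations}, {\bf 62} (1986), 427--442.

\bibitem{ang2} S. Angenent, The zero set of a solution of a parabolic equation,
{\em J. Reine Angew. Math.}, {\bf 390} (1988), 79--96.

\bibitem{av} A. Avila and M. Viana, Extremal Lyapunov exponents: an invariance
principle and applications, {\em Invent. Math.}, {\bf 181} (2010), 115--189.

\bibitem{bir} G. Birkhoff, Extensions of Jentzsch's theorem,
{\em Trans. Amer. Math. Soc.}, {\bf 85} (1957), 219--227.

\bibitem{bf} P. Brunovsk\'y and B. Fiedler, Connecting orbits in scalar reaction
diffusion equations II, {\em J. Differential Equations}, {\bf 81} (1989), 106--135.

\bibitem{bps} P. Brunovsk\'y, P. Pol\'a\v cik and B. Sandstede, Convergence in general
periodic parabolic equations in one space dimension, {\em Nonlinear Anal.}, {\bf 18}
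(1992), 209--215.

\bibitem{bs} O. Butkovsky and M. Scheutzow, Couplings via comparison principle and
exponential ergodicity of SPDEs in the hypoelliptic setting,
{\em Comm. Math. Phys.}, {\bf 379} (2020), 1001--1034.

\bibitem{cclo} T. Caraballo, A.N. Carvalho, J.A. Langa and A.N. Oliveira-Sousa,
Continuity and topological structural stability for nonautonomous random attractors,
{\em Stoch. Dyn.}, {\bf 22} (2022).

\bibitem{cclr} T. Caraballo, H. Crauel, J.A. Langa and J.C. Robinson, The effect of
noise on the Chafee--Infante equation: a nonlinear case study,
{\em Proc. Amer. Math. Soc.}, {\bf 135} (2007), 373--382.

\bibitem{cll} T. Caraballo, J.A. Langa and Z. Liu, Gradient infinite-dimensional random
dynamical systems, {\em SIAM J. Appl. Dyn. Syst.}, {\bf 11} (2012), 1817--1847.

\bibitem{cl} A.N. Carvalho and J.A. Langa, An extension of the concept of gradient
semigroups which is stable under perturbation, {\em J. Differential Equations},
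{\bf 246} (2009), 2646--2668.

\bibitem{cch} M. Chen, X.-Y. Chen and J.K. Hale, Structural stability for time-periodic
one-dimensional parabolic equations, {\em J. Differential Equations}, {\bf 96} (1992),
355--418.

\bibitem{clm} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for scalar
parabolic equations, {\em Arch. Rational Mech. Anal.}, {\bf 129} (1995), 245--304.

\bibitem{cs} I. Chueshov and M. Scheutzow, On the structure of attractors and invariant
measures for a class of monotone random systems, {\em Dyn. Syst.}, {\bf 19} (2004),
127--144.

\bibitem{cra} H. Crauel, Extremal exponents of random dynamical systems do not vanish,
{\em J. Dynam. Differential Equations}, {\bf 2} (1990), 245--291.

\bibitem{fr} B. Fiedler and C. Rocha, Heteroclinic orbits of semilinear parabolic
equations, {\em J. Differential Equations}, {\bf 125} (1996), 239--281.

\bibitem{fgs} F. Flandoli, B. Gess and M. Scheutzow, Synchronization by noise for
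order-preserving random dynamical systems, {\em Ann. Probab.}, {\bf 45} (2017),
1325--1350.

\bibitem{hm} M. Hairer and J.C. Mattingly, A theory of hypoellipticity and unique
ergodicity for semilinear stochastic PDEs, {\em Electron. J. Probab.}, {\bf 16} (2011),
658--738.

\bibitem{hen} D. Henry, Some infinite-dimensional Morse--Smale systems defined by
parabolic partial differential equations, {\em J. Differential Equations}, {\bf 59}
(1985), 165--205.

\bibitem{km} S. Karlin and J. McGregor, Coincidence probabilities,
{\em Pacific J. Math.}, {\bf 9} (1959), 1141--1164.

\bibitem{led} F. Ledrappier, Positivity of the exponent for stationary sequences of
matrices, in {\em Lyapunov Exponents}, Lecture Notes in Math. 1186, Springer, 1986,
56--73.

\bibitem{ll} Z. Lian and K. Lu, Lyapunov exponents and invariant manifolds for random
dynamical systems in a Banach space, {\em Mem. Amer. Math. Soc.}, {\bf 206} (2010),
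no.~967.

\bibitem{lw} Z. Lian and Y. Wang, On random linear dynamical systems in a Banach space.
I. Multiplicative ergodic theorem and Krein--Rutman type theorems, {\em Adv. Math.},
{\bf 312} (2017), 374--424.

\bibitem{lxz} Z. Liu, S. Xiang and Z. Zhang, Exponential mixing for the stochastic
Allen--Cahn equation with localized white noise, arXiv:2605.06009.

\bibitem{mal} D. Malicet, Random walks on $\mathrm{Homeo}(S^1)$,
{\em Comm. Math. Phys.}, {\bf 356} (2017), 1083--1116.

\bibitem{mat1} H. Matano, Convergence of solutions of one-dimensional semilinear
parabolic equations, {\em J. Math. Kyoto Univ.}, {\bf 18} (1978), 221--227.

\bibitem{mat2} H. Matano, Nonincrease of the lap-number of a solution for a
one-dimensional semilinear parabolic equation,
{\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, {\bf 29} (1982), 401--441.

\bibitem{rue} D. Ruelle, Characteristic exponents and invariant manifolds in Hilbert
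space, {\em Ann. of Math.}, {\bf 115} (1982), 243--290.

\bibitem{sy} W. Shen and Y. Yi, Dynamics of almost periodic scalar parabolic equations,
{\em J. Differential Equations}, {\bf 122} (1995), 114--136.

\bibitem{wan1} B. Wang, Sufficient and necessary criteria for existence of pullback
attractors for non-compact random dynamical systems, {\em J. Differential Equations},
{\bf 253} (2012), 1544--1583; arXiv:1202.2390.

\bibitem{wan2} B. Wang, Existence, stability and bifurcation of random complete and
periodic solutions of stochastic parabolic equations, {\em Nonlinear Anal.}, {\bf 103}
(2014), 9--25; arXiv:1304.4884.

\bibitem{wol} M. Wolfrum, A sequence of order relations: encoding heteroclinic
connections in scalar parabolic PDE, {\em J. Differential Equations}, {\bf 183} (2002),
56--78.

\bibitem{zel} T.I. Zelenyak, Stabilization of solutions of boundary value problems for
a second order parabolic equation with one space variable,
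{\em Differential Equations}, {\bf 4} (1968), 17--22.

\end{thebibliography}
\end{document}
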